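\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Euler--Maruyama error with Lipschitz coefficients]
{Asymptotic Error of the Euler--Maruyama Scheme for Stable-Driven McKean--Vlasov SDEs with Lipschitz Coefficients}
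\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $d$-dimensional McKean--Vlasov equations driven by a centered $\alpha$-stable process in $\R^m$, $1<\alpha<2$, which need not be symmetric. The coefficients are only assumed to be Lipschitz in the state and in a Wasserstein distance of order less than $\alpha$. They may be unbounded, degenerate and nondifferentiable in both arguments. We prove that the Euler--Maruyama error, multiplied by $(n/\log n)^{1/\alpha}$, converges in law for all such coefficients if and only if no nonzero quadratic form vanishes on the support of the L\'evy measure. When $d\le2$, it converges for every driver. In both cases the limit solves a linear equation without law-feedback terms, and the marginal laws converge at rate $o((\log n/n)^{1/\alpha})$ in every Wasserstein distance of order less than $\alpha$. These conclusions can fail in dimension three when the driver has two independent coordinates.

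\smallskip
\noindent{\it AMS Mathematics Subject Classification}: 60H10; 60H35; 60G52; 65C30.

\smallskip
\noindent{\it Keywords}: McKean--Vlasov SDE; Euler--Maruyama scheme; asymptotic error distribution; stable process; Lipschitz coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $1<\alpha<2$ and $L$ is a centered $\alpha$-stable L\'evy process in $\R^m$, considered in its augmented natural filtration. Its L\'evy measure is
\[
\nu(\mathrm dz)=r^{-1-\alpha}\dd r\,\lambda(\mathrm d\theta),\qquad z=r\theta,
\]
where $\lambda$ is a finite measure on the unit sphere. Without loss of generality, the support $\Sigma$ of $\lambda$ spans $\R^m$. The law of $Y$ is denoted by $\mu_Y$, and $(\mathscr P_p,\W_p)$ is the Wasserstein space of order $p$ over $\R^d$. On a fixed interval $[0,T]$ we study
\begin{equation}\label{eq:sde}
\mathrm dX_t=b(X_t,\mu_{X_t})\dd t+\sigma(X_{t-},\mu_{X_t})\dd L_t,\qquad X_0=x_0\in\R^d,
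\end{equation}
where $b$ takes values in $\R^d$ and $\sigma$ in $\R^{d\times m}$. We abbreviate $\mu_t=\mu_{X_t}$ and $f_t(x)=f(x,\mu_t)$ for $f\in\{b,\sigma\}$.

Put $h=T/n$, and $t_n=jh$ for $jh<t\le(j+1)h$. The Euler scheme $X^n$ and the scheme $Y^n$ that uses the exact laws start at $x_0$ and satisfy
\begin{align*}
\mathrm dX^n_t&=b(X^n_{t_n},\mu_{X^n_{t_n}})\dd t+\sigma(X^n_{t_n},\mu_{X^n_{t_n}})\dd L_t,\\
\mathrm dY^n_t&=b_{t_n}(Y^n_{t_n})\dd t+\sigma_{t_n}(Y^n_{t_n})\dd L_t .
\end{align*}
The object of interest is $U^n=u_n(X^n-X)$, where $u_n=(n/\log n)^{1/\alpha}$.

Wang and Ye \cite{WY} found the limit of $U^n$ for $d=m=1$, symmetric $L$, bounded $\sigma$, and coefficients with bounded Lipschitz derivatives in both the state and the law. We ask whether the following standard condition for well-posedness is already enough.

\begin{assumption}\label{ass}
There are $p_0\in[1,\alpha)$ and $c>0$ such that, for $f\in\{b,\sigma\}$,
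\[
|f(x,\mu)-f(y,\mu')|\le c\bigl(|x-y|+\W_{p_0}(\mu,\mu')\bigr),\qquad x,y\in\R^d,\quad \mu,\mu'\in\mathscr P_{p_0}.
\]
\end{assumption}

The answer is governed by an algebraic condition.
\begin{itemize}
\item[(G)] For each $(x,\mu)$, either $\sigma(x,\mu)$ has rank $d$, or no nonzero quadratic form on the range of $\sigma(x,\mu)$ vanishes on $\sigma(x,\mu)\Sigma$.
\end{itemize}

\begin{example}\label{ex}
(1) If no nonzero quadratic form on $\R^m$ vanishes on $\Sigma$, then (G) holds for every $\sigma$, as one sees by composing a form with $\sigma(x,\mu)$. This covers $m=1$, isotropic drivers, and every $\lambda$ that is not singular with respect to surface measure.

(2) If $d\le2$, then (G) holds for every $L$ and every $\sigma$. Indeed, the rank is $0$, $1$ or $d$. In rank one the set $\sigma(x,\mu)\Sigma$ contains a nonzero vector, whereas a nonzero quadratic form on a line vanishes only at the origin.
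\end{example}

The proof also covers all drivers and dimensions when the coefficients are differentiable in the following sense, which is weaker than that of \cite{WY}.
\begin{itemize}
\item[(D)] Each $f\in\{b,\sigma\}$ is differentiable in $x$, and there is a bounded jointly continuous kernel $\mathfrak D_\mu f$ such that, for $\xi,\eta\in L^{p_0}$ and $\xi_r=\eta+r(\xi-\eta)$,
\[
f(x,\mu_\xi)-f(x,\mu_\eta)=\int_0^1\E\bigl[\mathfrak D_\mu f(x,\mu_{\xi_r})(\xi_r)(\xi-\eta)\bigr]\dd r .
\]
\end{itemize}

To write down the limit without assuming derivatives, define, entry by entry,
\[
f_t'(x;v)=\limsup_{\eps\downarrow0}\eps^{-1}\bigl(f_t(x+\eps v)-f_t(x)\bigr).
\]
This function is Borel, and Lipschitz in $v$. Let $V$ be a centered $\alpha$-stable L\'evy process in $\R^{m\times m}$, independent of $L$, with L\'evy measure
\begin{equation}\label{eq:nuV}
\nu_V(A)=\frac{T}{2\alpha}\iint\!\int_0^\infty\one_A(r\,\theta\otimes\theta')\,r^{-1-\alpha}\dd r\,\lambda(\mathrm d\theta)\lambda(\mathrm d\theta').
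\end{equation}
The canonical basis vectors are denoted by $e_j$.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} and one of {\rm(G)}, {\rm(D)} hold. Then
\[
(L,U^n)\Longrightarrow(L,U)\quad\text{in }D([0,T];\R^{m+d})\text{ with the }J_1\text{ topology},
\]
so that $U^n\to U$ stably. The limit is the unique adapted c\`adl\`ag solution of
\begin{equation}\label{eq:limit}
U_t=\int_0^tb_s'(X_s;U_s)\dd s+\int_0^t\sigma_s'(X_{s-};U_{s-})\dd L_s
-\sum_{j,k}\int_0^t\sigma_s'\bigl(X_{s-};\sigma_s(X_{s-})e_j\bigr)e_k\dd V^{jk}_s .
\end{equation}
For almost every $(s,\omega)$ the upper derivatives in \eqref{eq:limit} are true directional derivatives, and $U$ solves the linear equation \eqref{eq:linear} below. Under {\rm(G)} we also have
\begin{equation}\label{eq:wass}
\sup_{t\le T}\W_p(\mu_{X^n_t},\mu_{X_t})=o(u_n^{-1}),\qquad 1\le p<\alpha .
\end{equation}
\end{theorem}

We write $Z^*_t=\sup_{s\le t}|Z_s|$ and $Z^*=Z^*_T$, and $\|\cdot\|_p$ for the norm of $L^p(\PP)$.

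\begin{corollary}\label{cor:moments}
Under the hypotheses of Theorem \ref{thm:main}, for $1\le p<\alpha$,
\[
u_n\|(X^n-X)^*\|_p\to\|U^*\|_p<\infty,\qquad u_n\|(X^n-Y^n)^*\|_p\to0 .
\]
\end{corollary}

The algebraic condition cannot be dropped.

\begin{theorem}\label{thm:counter}
Suppose that a nonzero quadratic form on $\R^m$ vanishes on $\Sigma$, and let $d=m+1$. There are an affine coefficient $\sigma=\sigma(x)$ and a bounded $\W_1$-Lipschitz coefficient $b=b(\mu)$ for which $U^n_T$ does not converge in law. For these coefficients \eqref{eq:wass} fails, and $u_n(X^n_T-Y^n_T)$ does not tend to zero in probability.
\end{theorem}

Together with Example \ref{ex}, the two theorems give a complete criterion.

\begin{corollary}\label{cor:iff}
For a given driver, $U^n$ converges in law for every $d$ and all coefficients satisfying Assumption \ref{ass} if and only if no nonzero quadratic form vanishes on $\Sigma$. For $d\le2$ convergence holds for every driver. For $d=3$ it can fail when $m=2$ and the coordinates of $L$ are independent.
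\end{corollary}

\subsection*{Related work and our contribution}

The normalization $u_n$ and the noise $V$ go back to Jacod \cite[Theorem 1.2(a)]{J04}, who treats law-independent scalar equations with a $C^3$ coefficient and possibly asymmetric drivers. He remarks that his proofs extend to several dimensions, and that $C^1$ suffices for symmetric stable drivers. The general method comes from \cite{KP,JP}. Strong bounds at the scale $u_n^{-1}$ for bounded Lipschitz coefficients are in \cite{MX}. Nondifferentiable coefficients have been treated for nondegenerate Brownian equations: Protter, Qiu and San Mart\'in \cite{PQS} allow locally Lipschitz coefficients in dimension one, and Dareiotis, Gerencs\'er and L\^e \cite{DGL} allow irregular drifts. For Brownian McKean--Vlasov equations with Lions-differentiable coefficients, see \cite{LWW}.

The closest result is the main theorem of \cite{WY}. Theorem \ref{thm:main} recovers it for $d=m=1$ with all the differentiability, boundedness and symmetry hypotheses removed, and with $\W_1$ relaxed to $\W_{p_0}$. Estimate \eqref{eq:wass} extends the weak error bound of \cite{WY} from a fixed $C^2_b$ test function and a fixed time to all $1$-Lipschitz test functions and all times, uniformly. We borrow from \cite{WY} the comparison with $Y^n$, the observation that the limit is centered given $L$, and the lines of proof of Lemmas \ref{lem:max} and \ref{lem:noise}.

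Two things are new. First, the law of $X_t$ may be singular, so Rademacher's theorem gives no derivative at $X_t$. We show that under (G) the limiting error lies in the space $\TT_t$ of directions in which $X_t$ moves when jump sizes are changed. Lipschitz functions are differentiable along this space. Second, without a law derivative, conditional centering does not by itself remove the law feedback. We absorb the error into a change of finitely many jump sizes and obtain \eqref{eq:wass} by a coupling. Varying jump sizes is a classical idea \cite{Bi,BD}, as is differentiating Lipschitz equations with respect to the noise \cite{BH}. The space $\TT_t$ plays the role of the decomposability bundle of Alberti and Marchese \cite{AM}.

We claim nothing for $\alpha\le1$, where the marginals generally have no first moment, and we obtain no rate in \eqref{eq:wass} beyond $o(u_n^{-1})$.

\section{Preliminaries}\label{sec:prelim}

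Assumption \ref{ass} is in force from now on. We fix $p\in(p_0,\alpha)$; statements for smaller exponents follow. Constants $C$ do not depend on $n$, and $n$ is taken large. Stable convergence of $\Xi^n$ to $\Xi$ means that $(\zeta,\Xi^n)\Rightarrow(\zeta,\Xi)$ for every $L$-measurable $\zeta$ with values in a Polish space. It is equivalent to $(L,\Xi^n)\Rightarrow(L,\Xi)$ in the product topology; see \cite[Lemma 2.4]{WY}.

\begin{lemma}\label{lem:max}
Let $H$ be predictable and $\mathcal A=\int_0^T|H_s|^\alpha\dd s<\infty$. For $y,\eta>0$ and $1\le q<\alpha$, the process $I=\int H\dd L$ satisfies
\[
\PP(I^*>y)\le\PP(\mathcal A>\eta)+Cy^{-\alpha}\E(\mathcal A\wedge\eta),\qquad \|I^*\|_q\le C\|\mathcal A^{1/\alpha}\|_q .
\]
The same bounds hold for integrals with respect to $V$.
\end{lemma}
\begin{proof}
Set $H=0$ after $\int_0^t|H_s|^\alpha\dd s$ reaches $\eta$. Write $I$ as the compensated Poisson integral of $H_sz$, and split it according to whether $|H_s||z|\le y$. The small part has second moment at most $Cy^{2-\alpha}\E(\mathcal A\wedge\eta)$. The large part has expected total variation at most $Cy^{1-\alpha}\E(\mathcal A\wedge\eta)$. The inequalities of Doob and Markov give the first bound. For the second, take $\eta=y^\alpha$ and integrate against $qy^{q-1}\dd y$.
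\end{proof}

Call a sequence $H^n$ \emph{negligible} if $H^n\to0$ in $\mathrm ds\otimes\PP$-measure and $\sup_s|H^n_s|$ is bounded in $L^q$ for some $q>p$. By uniform integrability we then have $\E(\int_0^T|H^n_s|^\alpha\dd s)^{p/\alpha}\to0$. Thus the integrals of a negligible predictable sequence against $\mathrm ds$ and $\mathrm dL$ tend to zero uniformly in $L^p$.

\begin{lemma}\label{lem:gronwall}
Let $1\le q<\alpha$ and $Z=R+\int F\dd s+\int G\dd L$, with $R$ adapted and c\`adl\`ag. Suppose that $|F_s|+|G_s|\le K(Z^*_{s-}+g_s)$ for a bounded deterministic $g\ge0$. Then
\[
\|Z^*_t\|_q^\alpha\le C\Bigl(\|R^*_t\|_q^\alpha+\int_0^tg_s^\alpha\dd s\Bigr).
\]
In particular, if $g_s=\|Z^*_s\|_q$ is bounded, then $\|Z^*\|_q\le C\|R^*\|_q$.
\end{lemma}
\begin{proof}
By stopping we may assume that $Z^*\in L^q$. Young's inequality gives, for $\delta>0$,
\[
\Bigl(\int_0^t(Z^*_s)^\alpha\dd s\Bigr)^{q/\alpha}\le(Z^*_t)^{q(1-q/\alpha)}\Bigl(\int_0^t(Z^*_s)^q\dd s\Bigr)^{q/\alpha}
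\le\delta(Z^*_t)^q+C_\delta\int_0^t(Z^*_s)^q\dd s .
\]
Apply Lemma \ref{lem:max}, absorb the term containing $\delta$, and use Gronwall's lemma. A second use of Gronwall's lemma gives the last assertion.
\end{proof}

A continuous flow of laws in $\mathscr P_{p_0}$, inserted in the coefficients, defines an ordinary Lipschitz SDE and hence a new flow. By Lemma \ref{lem:gronwall}, some power of this map is a contraction. Thus \eqref{eq:sde} has a unique solution with $X^*\in L^{p_0}$. Lemmas \ref{lem:max} and \ref{lem:gronwall} also show that $X^*$, $(X^n)^*$ and $(Y^n)^*$ are bounded in $L^q$ for every $q<\alpha$, and that $\|X_t-X_s\|_q\le C|t-s|^{1/\alpha}$. Consequently,
\begin{equation}\label{eq:holder}
|f_t(x)-f_s(y)|\le C\bigl(|x-y|+|t-s|^{1/\alpha}\bigr),\qquad f\in\{b,\sigma\}.
\end{equation}

Set $\Lambda^n_s=L_{s-}-L_{s_n}$ and
\[
\pi^n_s(\mathrm dz)=u_n^\alpha|z|^\alpha\one_{\{|z|\le1\}}\PP(\Lambda^n_s\in\mathrm dz),\qquad
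E_n=\Bigl\{z:\frac{\log n}{u_n}\le|z|\le\frac1{\log n}\Bigr\}.
\]

\begin{lemma}\label{lem:cell}
{\rm(1)} The masses $\pi^n_s(\R^m)$ are uniformly bounded, and $\sup_s\pi^n_s(E_n^c)\to0$.

{\rm(2)} On each grid interval, let $\rho_s(z)$ be a measurable function of $(s,z)$ and of the path of $L$ up to $s_n$. Suppose that $|\rho_s(z)|\le|w_{s_n}|$ for an adapted c\`adl\`ag process $w$. Then
\[
\E\Bigl(\int_0^Tu_n^\alpha|\Lambda^n_s|^\alpha|\rho_s(\Lambda^n_s)|^\alpha\dd s\Bigr)^{p/\alpha}
\le C\,\E\Bigl(\int_0^T\!\!\int|\rho_s(z)|^\alpha\pi^n_s(\mathrm dz)\dd s\Bigr)^{p/\alpha}+\frac{C\,\E(w^*)^p}{(\log n)^{p/\alpha}} .
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:max} gives $\PP(L^*_h>y)\le Chy^{-\alpha}$. Hence
\[
\E[|\Lambda^n_s|^\alpha;\,a<|\Lambda^n_s|\le a']\le Ch\bigl(1+\log(a'/a)\bigr),\qquad \E[(L^*_h)^p;\,L^*_h>1]\le Ch .
\]
The region $|z|\le h^{1/\alpha}$ has $\pi^n_s$-mass at most $u_n^\alpha h=T/\log n$. This proves (1), with $\pi^n_s(E_n^c)=O(\log\log n/\log n)$.

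For (2), split the integral according to whether $|\Lambda^n_s|\le1$. To the first part, written as a sum over grid intervals, apply the inequality
$\E(\sum_k\zeta_k)^\beta\le C\,\E(\sum_k\E[\zeta_k|\mathcal F_{k-1}])^\beta$,
valid for $0<\beta<1$ and nonnegative adapted $\zeta_k$ \cite[Section 20]{Bu}. For the second part use subadditivity of $x^{p/\alpha}$. By independence, each of the $n$ intervals contributes at most $C(u_n^\alpha h)^{p/\alpha}h\,\E(w^*)^p$.
\end{proof}

Define $Z^n=u_n(Y^n-X)$ and $M^n=u_n\int\Lambda^n_s\otimes\mathrm dL_s$. Then
\begin{equation}\label{eq:Z}
Z^n_t=N^n_t+u_n\int_0^t[b_s(Y^n_s)-b_s(X_s)]\dd s+u_n\int_0^t[\sigma_s(Y^n_{s-})-\sigma_s(X_{s-})]\dd L_s,
\end{equation}
where the discretization error is
\[
N^n_t=u_n\int_0^t[b_{s_n}(Y^n_{s_n})-b_s(Y^n_s)]\dd s+u_n\int_0^t[\sigma_{s_n}(Y^n_{s_n})-\sigma_s(Y^n_{s-})]\dd L_s .
\]
We also introduce
\[
S_t(x,z)=\sigma_t(x+\sigma_t(x)z)-\sigma_t(x),\qquad
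G^{f,n}_s=u_n\bigl[f(Y^n_{s_n},\mu_{Y^n_{s_n}})-f(Y^n_{s_n},\mu_{s_n})\bigr].
\]
Note that $|S_t(x,z)|\le C(1+|x|)|z|$, and that $S_t(\cdot,z)$ satisfies \eqref{eq:holder} uniformly in $|z|\le1$.

\begin{proposition}\label{prop:strong}
The suprema of $M^n,N^n,Z^n,U^n$ are bounded in $L^q$ for every $q<\alpha$. Moreover,
\begin{gather}
\Bigl\|\Bigl(N^n+u_n\int S_{s_n}(Y^n_{s_n},\Lambda^n_s)\dd L_s\Bigr)^*\Bigr\|_p\to0,\label{eq:Napprox}\\
u_n\|(X^n-Y^n)^*\|_p\le C\Bigl\|\Bigl(\int_0^T(|G^{b,n}_s|+|G^{\sigma,n}_s|)^\alpha\dd s\Bigr)^{1/\alpha}\Bigr\|_p .\label{eq:compare}
\end{gather}
\end{proposition}
\begin{proof}
We have $Y^n_{s-}-Y^n_{s_n}=b_{s_n}(Y^n_{s_n})(s-s_n)+\sigma_{s_n}(Y^n_{s_n})\Lambda^n_s$, and $\Lambda^n_s$ is independent of $Y^n_{s_n}$. By \eqref{eq:holder}, the drift part of $N^n$ is $O(u_nh^{1/\alpha})$ in $L^p$. Also, $\sigma_s(Y^n_{s-})-\sigma_{s_n}(Y^n_{s_n})$ differs from $S_{s_n}(Y^n_{s_n},\Lambda^n_s)$ by at most $Ch^{1/\alpha}(1+|Y^n_{s_n}|)$. Since $u_nh^{1/\alpha}\to0$, this proves \eqref{eq:Napprox}. Lemmas \ref{lem:max} and \ref{lem:cell} now bound $M^n$ and $N^n$ in $L^p$, and Lemma \ref{lem:gronwall} applied to \eqref{eq:Z} bounds $Z^n$.

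Subtract the two schemes and split each coefficient difference at $(Y^n_{s_n},\mu_{Y^n_{s_n}})$. The last assertion of Lemma \ref{lem:gronwall}, with $R=\int G^{b,n}\dd s+\int G^{\sigma,n}\dd L$, gives \eqref{eq:compare}. Finally,
\begin{equation}\label{eq:Gbound}
|G^{f,n}_s|\le c\,u_n\W_p(\mu_{Y^n_{s_n}},\mu_{s_n})\le c\|(Z^n)^*\|_p\le C,
\end{equation}
so $U^n$ is bounded in $L^p$. The exponent $p$ can be taken arbitrarily close to $\alpha$.
\end{proof}

\section{Differentiability along the solution}\label{sec:geom}

We work under (G) until the last paragraph of this section. A function $g$ is \emph{differentiable at $x$ along} a subspace $W$ if its restriction to $x+W$ is differentiable at $x$. We use the chain rule of Ambrosio and Dal Maso \cite[Corollary 3.2]{AD}: if $\phi\in W^{1,p}(O;\R^d)$ and $g$ is Lipschitz on $\R^d$, then for almost every $r\in O$ the function $g$ is differentiable at $\phi(r)$ along the range of $\nabla\phi(r)$.

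For $j\ge0$ and $k\ge1$, consider the $k$th jump of $L$ on $[0,\infty)$ with modulus in $(2^{-j-1},2^{-j}]$. Relabel these jumps by $i\in\mathbb N$. The jump with label $i$ occurs at a stopping time $T_i$ and equals $r_i\theta_i$, with $|\theta_i|=1$. For a finite set $F$ of labels put
\[
r_F=(r_i)_{i\in F},\qquad \omega_F=\Bigl(L-\sum_{i\in F}r_i\theta_i\one_{[T_i,\infty)},\ (T_i,\theta_i)_{i\in F}\Bigr).
\]
Since $\nu$ is a product in polar coordinates, $r_F$ is independent of $\omega_F$. It has a density $\mathfrak p$ on an open box $O_F$, and $\mathfrak p$ is smooth and bounded above and away from zero.

The solution of the equation with coefficients $b_t,\sigma_t$ is a Borel function of the driving semimartingale, and this function is the same for all drivers \cite[Theorem 3.1]{PSSS}. Hence $X=\Phi(r_F,\omega_F)$ for a Borel map $\Phi$ such that $\Phi(r,\omega_F)$ solves this equation when $r_F$ is replaced by $r$ in the driver. The laws $\mu_t$ are kept fixed here.

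\begin{lemma}\label{lem:D}
There are adapted c\`adl\`ag processes $D^i$ satisfying
\begin{equation}\label{eq:D}
D^i_t=\one_{\{t\ge T_i\}}\sigma_{T_i}(X_{T_i-})\theta_i+\int_0^tb_s'(X_s;D^i_s)\dd s+\int_0^t\sigma_s'(X_{s-};D^i_{s-})\dd L_s
\end{equation}
and the following, for each fixed $t\le T$.
\begin{enumerate}
\item For each $F$, almost surely $\Phi_t(\cdot,\omega_F)\in W^{1,p}(O_F)$ and $\partial_i\Phi_t(r_F,\omega_F)=D^i_t$ for $i\in F$. Also $\E\|\nabla\Phi_t(\cdot,\omega_F)\|^p_{L^p(O_F)}<\infty$.
\item Each Lipschitz function is almost surely differentiable at $X_t$ along
\[
\TT_t:=\operatorname{span}\{D^i_t:i\in\mathbb N\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Between the times $T_i$, $i\in F$, the process $X^r=\Phi(r,\omega_F)$ solves the equation driven by $L$. At $T_i$ it jumps by $\sigma_{T_i}(X^r_{T_i-})\theta_i$ times the $i$th coordinate of $r$. Applying Lemma \ref{lem:gronwall} successively on these $|F|+1$ intervals gives $\|(X^r)^*\|_p\le C_F$, and then $\|(X^r-X^{r'})^*\|_p\le C_F|r-r'|$ for $r,r'\in O_F$.

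Thus the difference quotients of $\Phi_t$ in $r$ are bounded in $L^p$ of the product measure. As $p>1$, the weak gradient belongs to this space, almost every section is in $W^{1,p}(O_F)$, and the difference quotients converge in measure. Write $\partial_iX_t=\partial_i\Phi_t(r_F,\omega_F)$, which does not depend on $F\ni i$. By the chain rule quoted above, a Lipschitz function is almost surely differentiable at $X_t$ along $\operatorname{span}\{\partial_iX_t:i\in F\}$ for every finite $F$. One of these spans is the span of all the $\partial_iX_t$.

Let $X^\eps$ be the solution driven by $L+\eps\theta_i\one_{[T_i,\infty)}$ and put $Q^\eps=(X^\eps-X)/\eps$. This process satisfies \eqref{eq:D} with $f_s'(x;v)$ replaced by $\eps^{-1}(f_s(x+\eps v)-f_s(x))$. By Lemma \ref{lem:gronwall}, $(Q^\eps)^*$ is bounded in $L^q$ for $q<\alpha$. For each $s$, we have $Q^\eps_s\to\partial_iX_s$ in probability, so the integrands converge in probability to $f_s'(X_s;\partial_iX_s)$. Their differences along any two sequences $\eps\downarrow0$ are therefore negligible. Hence $Q^\eps$ converges uniformly in $L^p$ to a c\`adl\`ag modification $D^i$ of $\partial_iX$, which satisfies \eqref{eq:D}.
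\end{proof}

Applying the Gram--Schmidt procedure to $(D^i_{t-})_i$ gives predictable vectors $\mathfrak e^1_t,\dots,\mathfrak e^d_t$, the nonzero ones forming an orthonormal basis of $\operatorname{span}\{D^i_{t-}\}$. Define bounded predictable linear maps by
\[
A^f_t[v]=\sum_k\langle\mathfrak e^k_t,v\rangle f_t'(X_{t-};\mathfrak e^k_t),\qquad f\in\{b,\sigma\}.
\]
Lemma \ref{lem:D}(2) and Fubini's theorem show that, for almost every $(t,\omega)$,
\begin{equation}\label{eq:diff}
f_t(X_t+v)-f_t(X_t)=A^f_t[v]+o(|v|)\qquad\text{as }v\to0\text{ in }\TT_t .
\end{equation}
Introduce a matrix semimartingale $\Theta$, a bilinear map $B_t$ and a modulus $\varrho_t$ by
\begin{gather*}
\mathrm d\Theta_t\,v=A^b_t[v]\dd t+A^\sigma_t[v]\dd L_t,\qquad B_t(y,z)=A^\sigma_t[\sigma_t(X_{t-})y]\,z,\\
\varrho_t(\eps)=\sup_{0<|z|\le\eps}|z|^{-1}|S_t(X_{t-},z)-B_t(z,\cdot)| .
\end{gather*}
Both $B_t$ and $\varrho_t(\eps)$ are predictable and bounded by $C(1+|X_{t-}|)$.

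Choose $\rho_0\in(0,1]$ so that $|A^\sigma_t[v]z|\le|v|/2$ whenever $|z|\le\rho_0$. Jumps of $L$ of modulus greater than $\rho_0$ are called \emph{big}. Let $\widehat\Theta$ be $\Theta$ with its jumps at the big-jump times deleted, and let $\mathrm dJ=\mathrm d\widehat\Theta\,J_-$, $J_0=I$. The matrices $I+\Delta\widehat\Theta$ are invertible, so $J$ has a c\`adl\`ag inverse; see \cite{J82} for this and for variation of constants. Put $\Gamma_{s,t}=J_tJ_s^{-1}$ if there is no big jump in $(s,t]$. In general, let $\Gamma_{s,t}$ be the ordered product of such factors and of the factors $I+\Delta\Theta$ at the big jumps. By \eqref{eq:diff}, equation \eqref{eq:D} is the linear equation driven by $\Theta$. Therefore
\begin{equation}\label{eq:flow}
D^i_t=\one_{\{t\ge T_i\}}\Gamma_{T_i,t}\,\sigma_{T_i}(X_{T_i-})\theta_i,\qquad \Gamma_{s,t}\TT_s\subset\TT_t .
\end{equation}

The next lemma is the only place where (G) is used.

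\begin{lemma}\label{lem:tangent}
For almost every $(t,\omega)$:
\begin{enumerate}
\item the range of $\sigma_t(X_t)$ is contained in $\TT_t$, and $\varrho_t(\eps)\to0$ as $\eps\downarrow0$;
\item $B_t(y,z)\in\TT_t$ for all $y,z\in\R^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1. First-order directions.}
By \eqref{eq:flow}, the subspace $J_t^{-1}\TT_t$ is nondecreasing between consecutive big jumps. So, almost surely, $[0,T]$ is a finite union of points and of open intervals which contain no big jump and on which this subspace is constant. Fix such an interval $\mathcal I$ and a linear form $\ell$ vanishing on the subspace, and put $\ell_t=\ell J_t^{-1}$. As $\ell$ varies, $\ell_t$ runs through the annihilator of $\TT_t$. By \eqref{eq:flow},
\begin{equation}\label{eq:ann1}
\ell_{T_i}\sigma_{T_i}(X_{T_i-})\theta_i=0\qquad\text{whenever }T_i\in\mathcal I .
\end{equation}
Almost surely, each $(t,\theta)\in[0,T)\times\Sigma$ is a limit of points $(T_i,\theta_i)$ with strictly decreasing times. Hence $\ell_t\sigma_t(X_t)\theta=0$ for $t\in\mathcal I$ and $\theta\in\Sigma$. Since $\Sigma$ spans $\R^m$, we obtain, also taking left limits,
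\begin{equation}\label{eq:ann2}
\ell_t\sigma_t(X_t)=0,\qquad \ell_{t-}\sigma_t(X_{t-})=0,\qquad t\in\mathcal I .
\end{equation}
This proves the inclusion in (1). The assertion on $\varrho_t$ then follows from \eqref{eq:diff}.

\emph{Step 2. Identities at a jump.}
Let $t=T_i\in\mathcal I$ and $z=r_i\theta_i$. We have
\[
\ell_{t-}v=\ell_t(v+A^\sigma_t[v]z),\qquad \sigma_t(X_t)=\sigma_t(X_{t-})+S_t(X_{t-},z).
\]
Thus \eqref{eq:ann2} says that, for every $y\in\R^m$,
\[
\ell_tS_t(X_{t-},z)y=-\ell_t\sigma_t(X_{t-})y=\ell_tB_t(y,z).
\]
For $y=z$ the middle term vanishes by \eqref{eq:ann1}. Consequently,
\[
\ell_tB_t(\theta_i,\theta_i)=0,\qquad \bigl|\ell_t\bigl(B_t(\theta_i,y)-B_t(y,\theta_i)\bigr)\bigr|\le|\ell_t||y|\varrho_t(r_i).
\]
Let $v_t(\theta)$ be any one of the predictable vectors
\[
J_{t-}^{-1}B_t(\theta,\theta),\qquad J_{t-}^{-1}\bigl(B_t(\theta,e_k)-B_t(e_k,\theta)\bigr),\quad 1\le k\le m .
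\]
Since $|\ell_{t-}-\ell_t|\le C|\ell_t|r_i$, there is a finite $K$, depending on the path and on $\ell$, such that
\begin{equation}\label{eq:jumpbound}
|\ell v_{T_i}(\theta_i)|^2\le K\bigl(r_i^2+\varrho_{T_i}(r_i)^2\bigr)\qquad\text{whenever }T_i\in\mathcal I .
\end{equation}

\emph{Step 3. From jump times to almost all times.}
If $H_t(\theta)$ is predictable and locally bounded, then, uniformly in $t\le T$ in probability,
\[
\alpha\eps^\alpha\sum_{i:\,T_i\le t,\ r_i>\eps}H_{T_i}(\theta_i)\longrightarrow\int_0^t\!\!\int H_s(\theta)\lambda(\mathrm d\theta)\dd s,\qquad\eps\downarrow0 .
\]
Indeed, the compensator of the left side is $1-\eps^\alpha$ times the right side, and for bounded $H$ the martingale part has variance $O(\eps^\alpha)$. Apply this to $H=1$, to the matrices $H=vv^\top$, and to $H=\varrho(1/k)^2$ for $k\in\mathbb N$. Along one sequence $\eps\downarrow0$, all these convergences hold uniformly almost surely. They can then be used with the random $\ell$ and $\mathcal I$. Only finitely many jumps in $[0,T]$ exceed $1/k$, so \eqref{eq:jumpbound} gives
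\[
\int_{\mathcal I}\!\int|\ell v_t(\theta)|^2\lambda(\mathrm d\theta)\dd t\le CK\int_0^T\bigl(k^{-2}+\varrho_t(1/k)^2\bigr)\dd t .
\]
By (1), the right side tends to zero as $k\to\infty$.

It follows that, for almost every $t\in\mathcal I$, the bilinear form $\beta_t=\ell_tB_t$ is symmetric and satisfies $\beta_t(\theta,\theta)=0$ for $\theta\in\Sigma$. By the definition of $B_t$, we have $\beta_t(y,\cdot)=0$ when $\sigma_t(X_t)y=0$. So $\beta_t$ is induced by a quadratic form on the range of $\sigma_t(X_t)$ that vanishes on $\sigma_t(X_t)\Sigma$. By (G), either this form is zero, or $\sigma_t(X_t)$ is onto and $\ell_t=0$ by \eqref{eq:ann2}. In both cases $\ell_tB_t=0$, which proves (2).
\end{proof}

We write $B_s\dd V_s$ for $\sum_{j,k}B_s(e_j,e_k)\dd V^{jk}_s$, and similarly with $M^n$ in place of $V$. Let $U$ solve
\begin{equation}\label{eq:linear}
U_t=N_t+\int_0^t\mathrm d\Theta_s\,U_{s-},\qquad N_t=-\int_0^tB_s\dd V_s .
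\end{equation}

\begin{lemma}\label{lem:U}
We have $U^*\in L^q$ for $q<\alpha$. For each $t$, almost surely $U_t\in\TT_t$ and $\E[U_t|L]=0$. The process $U$ is the unique solution of \eqref{eq:limit}.
\end{lemma}
\begin{proof}
Integrability follows from Lemmas \ref{lem:max} and \ref{lem:gronwall}. The processes $\Theta$ and $N$ have no continuous martingale parts and no common jumps. Variation of constants between big jumps therefore shows that, conditionally on $L$,
\begin{equation}\label{eq:voc}
U_t=-\int_0^t\Gamma_{s,t}B_s\dd V_s .
\end{equation}
Given $L$, the integrand is deterministic and bounded. It takes values in $\TT_t$ for almost every $s$, by \eqref{eq:flow} and Lemma \ref{lem:tangent}(2). This gives $U_t\in\TT_t$ and $\E[U_t|L]=0$. By \eqref{eq:diff} and Lemma \ref{lem:tangent}(1), the integrands of \eqref{eq:linear} and \eqref{eq:limit} agree almost everywhere along $U$. Uniqueness holds because $f_s'(x;v)$ is Lipschitz in $v$.
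\end{proof}

Under (D) we instead put $\TT_t=\R^d$ and $A^f_t=\partial_xf_t(X_{t-})$, and define $\Theta,B,\varrho,\Gamma,N,U$ as above. Then \eqref{eq:diff} and Lemma \ref{lem:tangent} are immediate, and Lemma \ref{lem:U} has the same proof.

\section{Limit of the stochastic discretization error}\label{sec:noise}

The first two lemmas concern only the driver.

\begin{lemma}\label{lem:clock}
Let $\phi:\R^m\to\mathbb C$ be continuous and positively homogeneous of degree $\alpha$. Then, uniformly in $t\le T$ in probability,
\[
\int_0^t\phi(u_n\Lambda^n_s)\dd s\longrightarrow\frac{Tt}{2\alpha}\int\phi\dd\lambda .
\]
\end{lemma}
\begin{proof}
We may assume $\phi\ge0$. By monotonicity it is then enough to treat a fixed $t$. The part of the integral where $|\Lambda^n_s|>1$ tends to zero by Lemma \ref{lem:cell}(2). Scaling and the convergence $\tau^{-1}\PP(L_\tau\in\cdot)\to\nu$ away from the origin \cite[Corollary 8.9]{Sa} give
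\[
y^\alpha\,\E\bigl[\phi(L_1/|L_1|);\,|L_1|>y\bigr]\to\alpha^{-1}\textstyle\int\phi\dd\lambda,\qquad y\to\infty .
\]
Integrating this tail and scaling again, we obtain
\[
\E[\phi(L_\tau);\,|L_\tau|\le1]=\tau\log(1/\tau)\bigl(\alpha^{-1}\textstyle\int\phi\dd\lambda+o(1)\bigr),\qquad\tau\downarrow0 .
\]
Since $\int_0^h\tau\log(1/\tau)\dd\tau\sim\frac12h^2\log n$, the mean of the part where $|\Lambda^n_s|\le1$ converges to the stated limit. This part is a sum of independent nonnegative terms, one for each grid interval, bounded by $Cu_n^\alpha h$. Its variance is therefore $O(1/\log n)$.
\end{proof}

\begin{lemma}\label{lem:noise}
The processes $M^n$ converge stably to $V$ in the $J_1$ topology.
\end{lemma}
\begin{proof}
Write $\E\mathrm e^{\mathrm i\xi\cdot L_t}=\mathrm e^{-t\psi(\xi)}$. The exponent $\psi$ is positively homogeneous of degree $\alpha$, with $\operatorname{Re}\psi\ge0$ and $|\nabla\psi(\xi)|\le C|\xi|^{\alpha-1}$. So, for bounded $\xi$,
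\[
|\psi(\xi+\eta)-\psi(\xi)-\psi(\eta)|\le C(|\eta|+|\eta|^{\alpha-1}).
\]
Take deterministic step functions $\xi_s\in\R^m$ and $\Xi_s\in\R^{m\times m}$, and set
\[
I^n_t=\int_0^t\xi_s\cdot\mathrm dL_s+\int_0^t\langle\Xi_s,\mathrm dM^n_s\rangle,\qquad
\Psi^n_t=\int_0^t\psi(\xi_s+u_n\Xi_s^\top\Lambda^n_s)\dd s .
\]
Since $\sup_s\E|u_n\Lambda^n_s|\to0$, Lemma \ref{lem:clock} gives, in probability,
\[
\Psi^n_T\to\Psi:=\int_0^T\Bigl(\psi(\xi_s)+\frac T{2\alpha}\int\psi(\Xi_s^\top\theta)\lambda(\mathrm d\theta)\Bigr)\dd s .
\]
The process $\exp(\mathrm iI^n+\Psi^n)$ is a local martingale. It becomes bounded when stopped as $\operatorname{Re}\Psi^n$ reaches $\operatorname{Re}\Psi+1$, and the probability that this occurs before $T$ tends to zero. Hence $\E\mathrm e^{\mathrm iI^n_T}\to\mathrm e^{-\Psi}$. By \eqref{eq:nuV}, the finite-dimensional laws of $(L,M^n)$ converge to those of $(L,V)$.

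By Lemma \ref{lem:clock}, $\int_0^t|u_n\Lambda^n_s|^\alpha\dd s$ converges uniformly to a linear function. The tail bound in Lemma \ref{lem:max} shows that the increments of $M^n$ between stopping times $\tau_n$ and $\tau_n+\delta_n$ tend to zero in probability when $\delta_n\to0$. Aldous' criterion \cite[Theorem VI.4.5]{JS} gives tightness.
\end{proof}

\begin{proposition}\label{prop:N}
Under {\rm(G)} or {\rm(D)}, $(M^n,N^n)\to(V,N)$ stably in the multivariate $J_1$ topology.
\end{proposition}
\begin{proof}
Let $\bar B$ be a bounded predictable step process on a deterministic partition, and set $B_s=\bar B_s=0$ for $s\le0$. Because $s-h\le s_n$, Lemma \ref{lem:cell}(2) applies to
\[
\rho_s(z)=|z|^{-1}\bigl(S_{s_n}(Y^n_{s_n},z)-\bar B_{s-h}(z,\cdot)\bigr).
\]
By Lemma \ref{lem:cell}(1), the contribution of $z\notin E_n$ vanishes in the limit. For $z\in E_n$ we have $|\rho_s(z)|\le C|B_{s-h}-\bar B_{s-h}|+\eta^n_s$, where
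\[
\eta^n_s=\sup_{z\in E_n}|z|^{-1}|S_{s_n}(Y^n_{s_n},z)-B_{s-h}(z,\cdot)|\le C\bigl(1+X^*+(Y^n)^*\bigr).
\]
For $s>h$, the Lipschitz bound for $S$ gives
\[
\eta^n_s\le\frac{Cu_n}{\log n}\bigl(|Y^n_{s_n}-X_{(s-h)-}|+h^{1/\alpha}\bigr)+\varrho_{s-h}(1/\log n).
\]
The first term is $O(1/\log n)$ in $L^p$ by Proposition \ref{prop:strong}. The second tends to zero in $\mathrm ds\otimes\PP$-measure by Lemma \ref{lem:tangent}(1) and translation invariance of Lebesgue measure. Thus $\eta^n$ is negligible. Together with \eqref{eq:Napprox}, this yields
\[
\limsup_n\Bigl\|\Bigl(N^n+\int\bar B_{s-h}\dd M^n_s\Bigr)^*\Bigr\|_p\le C\Bigl\|\Bigl(\int_0^T|B_s-\bar B_s|^\alpha\dd s\Bigr)^{1/\alpha}\Bigr\|_p,
\]
with $C$ independent of $\bar B$. By Lemma \ref{lem:max}, the right side also bounds $\|(N+\int\bar B\dd V)^*\|_p$. It can be made arbitrarily small by the choice of $\bar B$.

The processes $\bar B_{s-h}$ and $\bar B_s$ differ only on finitely many intervals of length $h$. By Lemmas \ref{lem:max} and \ref{lem:clock}, their integrals against $M^n$ differ by a term tending uniformly to zero in probability. Finally, $(M^n,\int\bar B\dd M^n)\to(V,\int\bar B\dd V)$ stably, by Lemma \ref{lem:noise} and the continuous mapping theorem, since $V$ has no fixed jumps. The proposition follows by approximation.
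\end{proof}

\section{Limit identification and the law feedback}\label{sec:proof}

\subsection{The scheme with exact laws}

\begin{proposition}\label{prop:Z}
Under {\rm(G)} or {\rm(D)}, $(L,M^n,N^n,Z^n)\Rightarrow(L,V,N,U)$ in the multivariate $J_1$ topology.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:N}, the pair $((L,\Theta),(M^n,N^n))$ converges in the product topology. The limits $(L,\Theta)$ and $(V,N)$ have no common jumps, so the convergence holds in the multivariate $J_1$ topology \cite[Proposition VI.2.2]{JS}. Define $\widehat U^n$ by $\widehat U^n=N^n+\int\mathrm d\Theta\,\widehat U^n_-$. For a linear equation driven by a fixed semimartingale, joint $J_1$ convergence of the forcing terms with the driver implies joint convergence of the solutions \cite[Theorem 5.4]{KP}, \cite[Theorem 2.5]{JP}. Hence
\[
(L,M^n,N^n,\widehat U^n)\Longrightarrow(L,V,N,U).
\]
Lemma \ref{lem:gronwall} bounds $(\widehat U^n)^*$ in $L^q$ for $q<\alpha$.

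For fixed $s$, stable convergence and Lemma \ref{lem:U} show that $\operatorname{dist}(\widehat U^n_s,\TT_s)\to0$ in probability. Consider
\[
H^{f,n}_s=u_n\bigl[f_s(X_{s-}+\widehat U^n_{s-}/u_n)-f_s(X_{s-})\bigr]-A^f_s[\widehat U^n_{s-}].
\]
Replacing $\widehat U^n_{s-}$ by its projection on $\TT_s$ changes this expression by at most $C\operatorname{dist}(\widehat U^n_{s-},\TT_s)$. By \eqref{eq:diff} and tightness, $H^{f,n}_s\to0$ in probability for almost every $s$. Since $|H^{f,n}|\le C(\widehat U^n)^*$, the sequence is negligible. By \eqref{eq:Z}, the difference $Z^n-\widehat U^n$ satisfies the hypothesis of Lemma \ref{lem:gronwall} with $g=0$ and $R=\int H^{b,n}\dd s+\int H^{\sigma,n}\dd L$. Therefore $\|(Z^n-\widehat U^n)^*\|_p\to0$.
\end{proof}

\subsection{The marginal laws}

\begin{proposition}\label{prop:wass}
Under {\rm(G)}, $\sup_{t\le T}u_n\W_p(\mu_{Y^n_t},\mu_t)\to0$.
\end{proposition}
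\begin{proof}
In Steps 1--4 we fix $t$ and write $\eps=1/u_n$ and $D^i=D^i_t$. Let $\mathcal B_\delta$ be the $\sigma$-field generated by the jumps of $L$ of modulus greater than $\delta$.

\emph{Step 1. Reduction to finitely many jumps.}
We claim that $U_t$ is an $L^p$ limit of finite sums
\begin{equation}\label{eq:tildeU}
\widetilde U=\sum_jV_j\,\eta_j\,\chi_j(r_F)\,D^{i_j}.
\end{equation}
Here $F$ is finite, $i_j\in F$ and $\chi_j\in C_c^\infty(O_F)$. Each $V_j$ is an entry of $V$ at a deterministic time. Each $\eta_j$ is a bounded function of $\omega_F$ and is $\mathcal B_\delta$-measurable for all small $\delta$.

Suppose that $\zeta\in L^{p/(p-1)}$ is orthogonal to all the vectors $\varphi V^{kl}_sD^i$ with $\varphi$ bounded and $L$-measurable. Given $L$, the projection of $\zeta$ on $\TT_t$ is then orthogonal to all the entries $V^{kl}_s$. By Lemma \ref{lem:max}, it is orthogonal to all integrals of bounded deterministic functions against $V$. Since $U_t\in\TT_t$, formula \eqref{eq:voc} gives $\E[\zeta\cdot U_t]=0$. By the Hahn--Banach theorem, $U_t$ is a limit of finite sums of vectors $\varphi V^{kl}_sD^i$. Let $F$ contain the labels that occur in such a sum. By a monotone class argument, each $\varphi$ can be approximated in $L^p(|D^i|^p\,\PP)$ by sums of products $\eta\chi(r_F)$ of the required form. As $V$ is independent of $L$, the claim follows.

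\emph{Step 2. Centering given a coarse grid.}
Fix $\widetilde U$, a level $R$, and $\delta>0$ so small that $r_F$ and all the $\eta_j$ are $\mathcal B_\delta$-measurable. Let $L^\delta$ be the compensated sum of the jumps of modulus at most $\delta$. It is a function of $\omega_F$ and is independent of $\mathcal B_\delta$. Define $\widetilde M^n$ in the same way as $M^n$, with $L^\delta$ in place of $L$. The proofs of Lemmas \ref{lem:max} and \ref{lem:cell} apply to $L^\delta$, so $(\widetilde M^n)^*$ is bounded in $L^q$ for $q<\alpha$.

The process $\widehat L=L-L^\delta$ is compound Poisson with drift, and
\[
M^n-\widetilde M^n=u_n\int(\widehat L_{s-}-\widehat L_{s_n})\otimes\mathrm dL_s+u_n\int(L^\delta_{s-}-L^\delta_{s_n})\otimes\mathrm d\widehat L_s .
\]
The $\alpha$th power of the first integrand has time integral $O(u_n^\alpha h)$ almost surely. The second term has expected total variation $O(u_nh^{1/\alpha})$. Thus $(M^n-\widetilde M^n)^*\to0$ in probability. Let $M^n_j$ be the entry of $\widetilde M^n$ that corresponds to $V_j$.

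Put $n'=\lceil n^{1-1/\alpha}\rceil$ and $h'=T/n'$. Let $\mathcal C_n$ be generated by the numbers of jumps in the sets $I\times A$, where $I$ is an interval of the grid of step $h'$ and $A\subset\{|z|\le\delta\}$ has finite $\nu$-measure. The variable $M^n_j$ is a double compensated Poisson integral. Its kernel is bounded by $u_n|z||z'|\one_{\{|s-s'|\le h\}}$ and is supported in $|z|,|z'|\le\delta$. The space $L^2(\mathcal C_n)$ is spanned by the multiple integrals whose kernels are constant on the coarse intervals in each time variable. By the chaos isometry \cite[Chapters 12 and 18]{LP}, conditioning on $\mathcal C_n$ therefore averages the kernel over coarse squares. The average is at most $2u_n(h/h')|z||z'|$ and is nonzero on at most $3n'$ squares. Hence
\begin{equation}\label{eq:chaos}
\E\bigl|\E[M^n_j|\mathcal C_n]\bigr|^2\le Cu_n^2h^2/h'\le Cn^{1/\alpha-1}\to0 .
\end{equation}

Let $\kappa_R$ denote truncation to $[-R,R]$, and set
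\[
c^n_j=\E[\kappa_R(M^n_j)|\mathcal C_n],\qquad \xi^n_j=\kappa_R(M^n_j)-c^n_j .
\]
By \eqref{eq:chaos} and uniform integrability, $\limsup_n\|c^n_j\|_p\le\|V_j-\kappa_R(V_j)\|_p$. As $c^n_j$ is bounded by $R$ and independent of $\mathcal B_\delta$,
\[
\|c^n_jD^i\|_p\le R\|D^i-\E[D^i|\mathcal B_\delta]\|_p+\|c^n_j\|_p\|D^i\|_p .
\]
The vector $(Z^n_t,(M^n_j)_j)$ converges stably to $(U_t,(V_j)_j)$ by Proposition \ref{prop:Z}. Using uniform integrability again, we get
\begin{equation}\label{eq:approx}
\limsup_n\Bigl\|Z^n_t-\sum_j\xi^n_j\eta_j\chi_j(r_F)D^{i_j}\Bigr\|_p\le\mathcal E,
\end{equation}
where, for a constant $C$ that depends on $\widetilde U$ but not on $R$ or $\delta$,
\[
\mathcal E=\|U_t-\widetilde U\|_p+C\sum_j\Bigl(\|V_j-\kappa_R(V_j)\|_p+R\|D^{i_j}-\E[D^{i_j}|\mathcal B_\delta]\|_p\Bigr).
\]
We can make $\mathcal E$ arbitrarily small by choosing first $\widetilde U$, then $R$, and then $\delta$.

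\emph{Step 3. Changing the jump sizes.}
Consider the vector fields $v^n(r)=\sum_j\xi^n_j\eta_j\chi_j(r)e_{i_j}$ on $O_F$. They are functions of $\omega_F$, are uniformly bounded in $C^2$, and have supports in a fixed compact set. For large $n$, the map $\mathrm{id}+\eps v^n$ is thus a diffeomorphism of $O_F$. For $\phi\in W^{1,p}(O_F)$, the quantity
\[
\eps^{-1}\bigl\|\phi\circ(\mathrm{id}+\eps v)-\phi-\eps\nabla\phi\,v\bigr\|_{L^p(O_F)}
\]
is at most $C\|\nabla\phi\|_{L^p(O_F)}$ and tends to zero, uniformly over such fields $v$. Both statements hold for smooth $\phi$ and extend by density. Apply them to $\phi=\Phi_t(\cdot,\omega_F)$. By Lemma \ref{lem:D}(1), dominated convergence and \eqref{eq:approx},
\begin{equation}\label{eq:moved}
\limsup_nu_n\|Y^n_t-\widetilde Y^n\|_p\le\mathcal E,\qquad\text{where }\widetilde Y^n=\Phi_t\bigl(r_F+\eps v^n(r_F),\omega_F\bigr).
\end{equation}
A change of variables in $r_F$ shows that $\widetilde Y^n$ has the law of $X_t$ under $\rho_n\PP$, where
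\[
\rho_n=1+\eps g_n+O(\eps^2),\qquad g_n=-\sum_j\xi^n_j\eta_j\frac{\partial_{i_j}(\mathfrak p\chi_j)}{\mathfrak p}(r_F).
\]
The remainder is uniform, and the variables $g_n$ are uniformly bounded. Put $\mathcal G_n=\mathcal C_n\vee\mathcal B_\delta$. By the definition of $\xi^n_j$ and independence, $\E[g_n|\mathcal G_n]=0$.

\emph{Step 4. Removing the density.}
Let $\rho,\rho'$ be bounded probability densities with $\E[\rho-\rho'|\mathcal G]=0$, and let $\zeta$ be $\mathcal G$-measurable. The laws $\mu^\rho,\mu^{\rho'}$ of $X_t$ under $\rho\PP$ and $\rho'\PP$ satisfy
\begin{equation}\label{eq:transport}
\W_p(\mu^\rho,\mu^{\rho'})^p\le2^{p-1}\E\bigl[|\rho-\rho'|\,|X_t-\zeta|^p\bigr].
\end{equation}
To see this, leave the common part $(\rho\wedge\rho')\PP$ in place. The measures $(\rho-\rho')^\pm\PP$ give $\zeta$ the same distribution, so they can be glued along $\zeta$.

Apply \eqref{eq:transport} first to $\rho_n$ and $1+\eps g_n$, with trivial $\mathcal G$ and $\zeta=0$. Apply it next to $1+\eps g_n$ and $1$, with $\mathcal G=\mathcal G_n$ and $\zeta=Y^{n'}_{t'}$, where $t'$ is the last coarse grid point not exceeding $t$. This $\zeta$ is $\mathcal G_n$-measurable. By Proposition \ref{prop:strong},
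\[
\|X_t-\zeta\|_p\le C/u_{n'}\le C\eps^{1-1/\alpha}\log n .
\]
Since $p<\alpha<2$, we obtain
\[
\W_p(\mu_{\widetilde Y^n},\mu_t)\le C\eps^{2/p}+C\eps^{1+1/p-1/\alpha}\log n=o(\eps).
\]
With \eqref{eq:moved}, this proves that $u_n\W_p(\mu_{Y^n_t},\mu_t)\to0$ for each fixed $t$.

\emph{Step 5. Uniformity in time.}
For $s\le t\le s'$, let $\widetilde X$ solve the equation with coefficients $b_r,\sigma_r$, started from $Y^n_s$ at time $s$. Lemma \ref{lem:gronwall} gives $\W_p(\mu_{\widetilde X_t},\mu_t)\le C\W_p(\mu_{Y^n_s},\mu_s)$, by an optimal coupling of the initial values. It also gives
\[
u_n\|Y^n_t-\widetilde X_t\|_p\le C\Bigl\|\sup_{s\le r\le s'}|N^n_r-N^n_s|\Bigr\|_p .
\]
By Propositions \ref{prop:strong} and \ref{prop:N} and Lemma \ref{lem:max}, the upper limit of the right side is at most $C(s'-s)^{1/\alpha}$. Apply these bounds on the intervals of a fixed partition of $[0,T]$, and then let its mesh tend to zero.
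\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:moments}]
We show that $G^{f,n}_s\to0$ in probability for each $s>0$. Under (G) this follows from \eqref{eq:Gbound} and Proposition \ref{prop:wass}. Under (D), put $\xi_r=X_{s_n}+rZ^n_{s_n}/u_n$. Then $G^{f,n}_s$ is the value at $x=Y^n_{s_n}$ of the function
\[
x\longmapsto\int_0^1\E\bigl[\mathfrak D_\mu f(x,\mu_{\xi_r})(\xi_r)Z^n_{s_n}\bigr]\dd r .
\]
By Proposition \ref{prop:Z}, continuity of the kernel and uniform integrability, this function converges locally uniformly to $\E[\mathfrak D_\mu f(x,\mu_s)(X_s)U_s]$. The limit is zero because $\E[U_s|L]=0$, and the variables $Y^n_{s_n}$ are tight.

The $G^{f,n}$ are bounded, so \eqref{eq:compare} gives $u_n\|(X^n-Y^n)^*\|_p\to0$. Hence $U^n$ has the same limit as $Z^n$, jointly with $L$. Proposition \ref{prop:Z} and Lemma \ref{lem:U} identify this limit, and Proposition \ref{prop:wass} gives \eqref{eq:wass}. The supremum norm is $J_1$-continuous, so the moments converge by Proposition \ref{prop:strong}.
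\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $q(y)=y^\top Qy$ vanish on $\Sigma$, where $Q\ne0$ is symmetric. Write $x=(y,w)\in\R^m\times\R$, and define
\[
\phi(y,w)=(1-|y|)^+\min(|w-q(y)|,1),\qquad \gamma(r)=\sin^2\log\log(\mathrm e+1/r),\qquad g(r)=r\gamma(r),
\]
with $g(0)=0$. The function $\phi$ is Lipschitz. Since $|r\gamma'(r)|\le1/\log(\mathrm e+1/r)$, so is $g$. Take $x_0=0$ and
\[
\sigma(y,w)=\begin{pmatrix}I_m\\2y^\top Q\end{pmatrix},\qquad b(\mu)=g\Bigl(\int\phi\dd\mu\Bigr)e_{m+1}.
\]
Every jump satisfies $q(\Delta L)=0$, so It\^o's formula gives $q(L)=2\int L_-^\top Q\dd L$. Thus $X=(L,q(L))$ solves \eqref{eq:sde}, with $\int\phi\dd\mu_t=0$ and zero drift. The scheme leaves this quadric. Explicitly,
\[
U^n=(0,W^n+c^n),\qquad u_n(X^n-Y^n)=(0,c^n),
\]
where
\[
W^n=-2\langle Q,M^n\rangle,\qquad c^n_t=\int_0^ta^n_s\,\gamma(a^n_s/u_n)\dd s,\qquad a^n_s=u_n\E\phi(X^n_{s_n}).
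\]

Proposition \ref{prop:strong} uses neither (G) nor (D). It shows that $a^n$ and $c^n$ are uniformly bounded. By Lemma \ref{lem:noise}, $W^n$ converges stably to $W=-2\langle Q,V\rangle$, which is independent of $L$. Since $\Sigma$ spans $\R^m$, the form $\theta^\top Q\theta'$ does not vanish identically on $\Sigma\times\Sigma$. So $W_s$ is nondegenerate for $s>0$. Now
\[
a^n_s=\E\bigl[(1-|L_{s_n}|)^+\min(|W^n_{s_n}+c^n_{s_n}|,u_n)\bigr],
\]
and therefore, for all small $s>0$,
\[
\liminf_na^n_s\ge\E(1-|L_s|)^+\,\inf_{c\in\R}\E\min(|W_s+c|,1)>0 .
\]
As $a^n_s\le Cu_n\W_1(\mu_{X^n_{s_n}},\mu_{s_n})$, estimate \eqref{eq:wass} fails. By Fatou's lemma, $\liminf_n\int_0^Ta^n_s\dd s>0$.

The bound on $r\gamma'(r)$ shows that $a|\gamma(a/u_n)-\gamma(1/u_n)|\to0$ uniformly for bounded $a>0$. Hence
\[
c^n_T=\gamma(1/u_n)\int_0^Ta^n_s\dd s+o(1).
\]
Both $0$ and $1$ are limit points of $\gamma(1/u_n)$, so $c^n_T$ does not converge. In particular, $u_n(X^n_T-Y^n_T)$ does not tend to zero. Finally, $W^n$ is a martingale, so $\E U^n_T=(0,c^n_T)$. The variables $U^n_T$ are uniformly integrable and their means do not converge, so they cannot converge in law.
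\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Combine Example \ref{ex} with Theorems \ref{thm:main} and \ref{thm:counter}. If $m=2$ and the coordinates of $L$ are independent, the form $y_1y_2$ vanishes on $\Sigma$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AM} G. Alberti and A. Marchese, On the differentiability of Lipschitz functions with respect to measures in the Euclidean space, \emph{Geom. Funct. Anal.} 26 (2016), 1--66.
\bibitem{AD} L. Ambrosio and G. Dal Maso, A general chain rule for distributional derivatives, \emph{Proc. Amer. Math. Soc.} 108 (1990), 691--702.
\bibitem{Bi} J.-M. Bismut, Calcul des variations stochastique et processus de sauts, \emph{Z. Wahrsch. Verw. Gebiete} 63 (1983), 147--235.
\bibitem{BD} N. Bouleau and L. Denis, Application of the lent particle method to Poisson driven SDE's, arXiv:0904.3613.
\bibitem{BH} N. Bouleau and F. Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, 1991.
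\bibitem{Bu} D. L. Burkholder, Distribution function inequalities for martingales, \emph{Ann. Probab.} 1 (1973), 19--42.
\bibitem{DGL} K. Dareiotis, M. Gerencs\'er and K. L\^e, A central limit theorem for the Euler method for SDEs with irregular drifts, arXiv:2309.16339.
\bibitem{J82} J. Jacod, \'Equations diff\'erentielles stochastiques lin\'eaires: la m\'ethode de variation des constantes, in \emph{S\'eminaire de Probabilit\'es XVI}, Lecture Notes in Math. 920, Springer, 1982.
\bibitem{J04} J. Jacod, The Euler scheme for L\'evy driven stochastic differential equations: limit theorems, \emph{Ann. Probab.} 32 (2004), 1830--1872.
\bibitem{JP} J. Jacod and P. Protter, Asymptotic error distributions for the Euler method for stochastic differential equations, \emph{Ann. Probab.} 26 (1998), 267--307.
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
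\bibitem{KP} T. G. Kurtz and P. Protter, Weak limit theorems for stochastic integrals and stochastic differential equations, \emph{Ann. Probab.} 19 (1991), 1035--1070.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.
\bibitem{LWW} H. Liu, F. Wu and M. Wu, The tamed Euler--Maruyama approximation of McKean--Vlasov stochastic differential equations and asymptotic error analysis, \emph{Discrete Contin. Dyn. Syst. Ser. S} 16 (2023).
\bibitem{MX} R. Mikulevi\v cius and F. Xu, On the rate of convergence of strong Euler approximation for SDEs driven by L\'evy processes, \emph{Stochastics} 90 (2018), 569--604.
\bibitem{PQS} P. Protter, L. Qiu and J. San Mart\'in, Asymptotic error distribution for the Euler scheme with locally Lipschitz coefficients, \emph{Stochastic Process. Appl.} 130 (2020), 2296--2311.
\bibitem{PSSS} P. Przyby{\l}owicz, V. Schwarz, A. Steinicke and M. Sz\"olgyenyi, A Skorohod measurable universal functional representation of solutions to semimartingale SDEs, arXiv:2201.06278, corrected version, 2025.
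\bibitem{Sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{WY} T. Wang and M. Ye, Asymptotic error of the Euler--Maruyama scheme for McKean--Vlasov SDEs driven by $\alpha$-stable processes, arXiv:2611.24467.
\end{thebibliography}

\end{document}
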